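\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{hyp}{Hypothesis}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\l}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tp}{\mathrm{top}}

\begin{document}

\title{Irreducible decomposition subgroups of classical algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple classical algebraic group over an algebraically closed field of characteristic $p\ge 0$, and let $V$ be a $p$-restricted tensor indecomposable irreducible module that is not an image of the natural module $W$ under an automorphism of $G$. The closed positive-dimensional subgroups $H$ that are irreducible on $V$ are known, except when $V$ is a spin module and $H$ preserves an orthogonal decomposition of $W$. We treat this remaining case in every characteristic. We list the groups that occur as $H^0$, together with their action on $W$. For each of them we give a necessary and sufficient condition on the finite group $H/H^0$ for $V|_H$ to be irreducible. For almost simple $H$ this gives an explicit list, which includes a family $D_l.2<D_{2l}$.
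\end{abstract}

\maketitle

\section{Introduction}

An \emph{irreducible triple} $(G,H,V)$ consists of a simple algebraic group $G$ over an algebraically closed field $K$ of characteristic $p\ge0$, a proper closed subgroup $H$ of positive dimension, and a nontrivial irreducible rational $KG$-module $V$ that remains irreducible for $H$. When $G$ is classical with natural module $W$, one excludes the images of $W$ under automorphisms of $G$. It is also customary to take $V$ to be $p$-restricted and tensor indecomposable.

For connected $H$, the triples were found by Dynkin \cite{Dy} when $p=0$, and by Seitz \cite{Se} and Testerman \cite{Te} in general; see \cite{CT,BT} for corrections to \cite{Se}. Ghandour \cite{Gh} dealt with disconnected subgroups of exceptional groups. For classical groups the first results on disconnected subgroups are due to Ford \cite{Fo}. Burness, Ghandour, Marion and Testerman \cite{BGMT} then classified the triples in which $H$ is almost simple and $H^0$ is irreducible and tensor indecomposable on $W$. Together with \cite{BGT}, this settles the problem for maximal $H$ \cite[Theorem 4]{BGMT}.

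Burness, Marion and Testerman \cite[Theorem 1]{BMT} removed the maximality assumption, with one exception. They leave open the case where $V$ is a spin module and $H$ is a \emph{decomposition subgroup}. This means that $H$ permutes the summands of an orthogonal decomposition of $W$, or, when $(G,p)=(D_n,2)$, that $H$ fixes a non-singular vector and is such a subgroup of $B_{n-1}$. This is the case we address here, under the following hypothesis.

\begin{hyp}\label{hyp}
The group $G$ is $\SO(W)=B_n$ with $n\ge2$ and $p\neq2$, or $\Sp(W)=C_n$ with $n\ge 2$ and $p=2$, or $\SO(W)=D_n$ with $n\ge5$. The module $V$ is the spin module, or either half-spin module, for the simply connected cover of $G$. The subgroup $H<G$ is proper, closed and positive-dimensional, and $X=H^0$. If $G=D_n$, then
\begin{itemize}
\item[H1.] $H$ fixes no non-singular vector if $p=2$;
\item[H2.] $X$ has a zero weight on $W$, or stabilizes a proper non-zero non-degenerate subspace of $W$.
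\end{itemize}
\end{hyp}

\begin{remark}\label{r:hyp}
This covers all of the open case. If $p=2$, a bijective isogeny identifies the closed subgroups and the spin module of $B_n$ with those of $C_n$. If H1 fails, then $H\le B_{n-1}$ and $V$ restricts to the spin module for $B_{n-1}$, so we pass to $C_{n-1}$. Condition H2 holds for every decomposition subgroup. Finally, the half-spin modules for $D_4$ are images of $W$ under triality.
\end{remark}

By a \emph{pair} $(Y,M)$ we mean a non-degenerate orthogonal or symplectic space $M$ with a closed connected subgroup $Y$ of its isometry group $\Isom(M)$. The pairs in Table \ref{tab} are called \emph{blocks}. A \emph{power of $p$} is a number $p^j$ with $j\in\mathbb Z$, and is $1$ if $p=0$. We write $M^{(q)}$ for a Frobenius twist and $L(a)$ for the irreducible $A_1$-module of highest weight $a$.

\begin{table}[h]
\[
\begin{array}{llllll}\hline
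\text{Type}&Y&M&\dim M&\nu&\text{Conditions}\\ \hline
\mathrm{I}&\SO_{2l+1},\ l\ge1&\text{natural}&2l+1&\text{spin}&p\ne2\\
&\Sp_{2l},\ l\ge1&\text{natural}&2l&\text{spin}&p=2\\
&A_1&4\om_1&5&3\om_1&p\ne2,3\\ \hline
\mathrm{II}&\SO_{2l},\ l\ge1&\text{natural}&2l&\text{half-spin}&\\
&A_1A_1&(2,2)&9&(3,1),\,(1,3)&p\ne2,3\\
&A_2&\om_1+\om_2&8&\om_1+\om_2&p\ne3\\ \hline
\mathrm{III}&B_2&2\om_2&10&\om_1+\om_2&p\ne2,5\\
&B_2&2\om_1&14&\om_1+3\om_2&p\ne2,3,5,7\\
&G_2&\om_2&14&\om_1+\om_2&p\ne3,7\\
&C_3&\om_2&14&\om_1+\om_2&p\ne3,7\\
&F_4&\om_4&26&\om_3+\om_4&p\ne3,7,13\\
&A_3&\om_1+\om_3&14&\om_1+\om_2+\om_3&p=2\\
&C_4&\om_2&26&\om_1+\om_2+\om_3&p=2\\
&D_4&\om_2&26&\om_1+\om_2+\om_3+\om_4&p=2\\ \hline
\end{array}
\]
\caption{The blocks. The column $\nu$ gives the highest weights of $Y$ on the spin modules for $M$.}\label{tab}
\end{table}

\begin{definition}
A pair $(Y,M)$ is \emph{basic} if one of the following holds.
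\begin{itemize}
\item[(B1)] $Y$ is of type $B_l$ or $C_l$ with $l\ge2$, and $M$ is an orthogonal sum of pairwise non-isomorphic modules, on each of which $Y$ induces the full group $\SO_{2l+1}$ (if $p\ne2$) or $\Sp_{2l}$ (if $p=2$).
\item[(B2)] $Y=A_1$ and $M=L(a_1q_1)\perp\dots\perp L(a_sq_s)$. Here the $q_i$ are distinct powers of $p$, and $a_i\in\{2,4\}$, with $a_i=2$ if $p\in\{2,3\}$.
\item[(B3)] $Y=A_1A_1$ and $M=(L(aq)\otimes L(aq))\perp(M'\otimes L(0))\perp(L(0)\otimes M')$. Here $q$ is a power of $p$, and $a\in\{1,2\}$, with $a=1$ if $p\in\{2,3\}$. The module $M'$ is zero, or is as in (B2) with $q_i\neq q$ for all $i$.
\item[(B4)] $Y=\SO(M)$, where $\dim M$ is even and different from $4$.
\item[(B5)] $Y=A_2$, $M$ is the adjoint module and $p\ne3$.
\end{itemize}
A pair $(Y,M)$ is \emph{exceptional} if one of the following holds.
\begin{itemize}
\item[(E1)] It is a block of type III.
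\item[(E2)] $M=M_1\perp M_1^{(q)}$, where $q>1$ is a power of $p$. Here either $Y=D_l$ with $l\ge2$ and $M_1$ is the natural module, or $Y=A_2$, $p\neq2,3$ and $M_1$ is the adjoint module.
\end{itemize}
\end{definition}

\begin{theorem}\label{t1}
Let $G$ and $V$ be as in Hypothesis \ref{hyp}, and let $X$ be a nontrivial proper closed connected subgroup of $G$. There is a subgroup $H$ satisfying Hypothesis \ref{hyp}, with $H^0=X$ and $V|_H$ irreducible, if and only if one of the following holds.
\begin{itemize}
\item[(i)] $W=W_0\perp W_1\perp\dots\perp W_t$ and $X=X_1\times\dots\times X_t$, where $X_i$ acts trivially on $W_j$ for $j\ne i$ and each $(X_i,W_i)$ is basic. If $p=2$, the number of pairs of type {\rm (B5)} is zero when $G=C_n$ and at most one when $G=D_n$.
\item[(ii)] $G=D_n$ and $(X,W)$ is exceptional.
\item[(iii)] $G=D_n$, $W=W_1\perp W_2$ and $X=X_1\times X_2$, where $(X_1,W_1)$ and $(X_2,W_2)$ are isometric exceptional pairs, of type {\rm (E2)} if $p=2$. Moreover,
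\[
V|_X=(V_1^+\otimes V_2^-)\oplus(V_1^-\otimes V_2^+),
\]
where the half-spin modules $V_i^\pm$ for $W_i$ are labelled compatibly with the isometry.
\end{itemize}
\end{theorem}

To pass from $X$ to $H$, fix a Borel subgroup $B$ of $X$ and a maximal torus $T\le B$. The finite group $H/X\cong (N_H(B)\cap N_H(T))/T$ acts on the weights of $T$ and on the zero weight space $W^T$.

\begin{theorem}\label{t2}
Let $X$ be as in {\rm (i)}, {\rm (ii)} or {\rm (iii)} of Theorem \ref{t1}, and let $\Omega$ be the set of highest weights of the composition factors of $V|_X$. For $\nu\in\Omega$, the weight space $V_\nu$ is a spin module for $W^T$. A closed subgroup $H\le G$ with $H^0=X$ is irreducible on $V$ if and only if $H/X$ is transitive on $\Omega$ and the stabilizer of $\nu$ is irreducible on $V_\nu$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(a)] The set $\Omega$ is written down in Section \ref{s6}. It is the set of vertices of a box, or the vertices of one parity.
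\item[(b)] We do not list the finite groups that satisfy the condition in Theorem \ref{t2}. Such a list would include all finite groups that are irreducible on a spin module. Indeed, if $p\ne2$, $\dim W_0$ is odd and $F<\SO(W_0)$, then $\SO_3\times F$ is irreducible on a half-spin module exactly when $F$ is irreducible on the spin module for $W_0$. For $p=2$ the same applies to $\Sp_2\times F$.
\item[(c)] The blocks of type III already occur in \cite[Table 1]{Se}. Case (iii) shows, for example, that if $p\ne2,3,7,13$ then the normalizer of $F_4\times F_4$ in $D_{26}$ is irreducible on exactly one of the two half-spin modules.
\end{itemize}
\end{remark}

For almost simple groups the condition on $H/X$ can be solved. The next result complements \cite[Theorem 1]{BGMT}, since $H^0$ need not be irreducible on $W$.

\begin{theorem}\label{t3}
Assume Hypothesis \ref{hyp}, with $X$ simple and $C_H(X)\le Z(G)$. Then $V|_H$ is irreducible and $V|_X$ is reducible if and only if $X=D_l$ with $l\ge3$, $H$ induces a graph automorphism on $X$, and one of the following holds, where $M$ is the natural module for $X$:
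\begin{itemize}
\item[(i)] $G=B_l$, $C_l$ or $D_{l+1}$, and $W|_X$ is the sum of $M$ and a trivial module;
\item[(ii)] $G=D_{2l}$ and $W|_X=M\perp M^{(q)}$, where $q>1$ is a power of $p$.
\end{itemize}
\end{theorem}

By \cite[Theorem 1]{BMT} and Remark \ref{r:hyp}, we obtain the following extension of \cite[Theorem 4]{BGMT} from maximal subgroups to all subgroups of positive dimension.

\begin{theorem}\label{t4}
Let $(G,H,V)$ be an irreducible triple with $G$ classical. Assume that $V$ is $p$-restricted and tensor indecomposable, and is not an image of $W$ under an automorphism of $G$. Then either the triple is among those determined in \cite{Se,CT,BT,BGMT,BGT,BMT}, or, after the identifications in Remark \ref{r:hyp}, it is described by Theorems \ref{t1} and \ref{t2}.
\end{theorem}

We now comment on the method. Following Seitz \cite{Se}, Ford \cite{Fo} and \cite{BGMT}, we examine the top level of $V$ with respect to a Borel subgroup of $X$. We do not descend through maximal subgroups. Instead we use the fact that the highest weights of $V|_X$ all have the same height. This property passes to tensor factors, so it can be tested on each composition factor of $W|_X$ separately.

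In characteristic zero, Panyushev \cite{Pa} classified the orthogonal modules for semisimple groups whose spin module is homogeneous, using extreme weights. The first step of Lemma \ref{l:dir} is an adaptation of his idea.

Section \ref{s2} contains preliminary results. In Section \ref{s3} we restrict the possible composition factors of $W|_X$, and in Section \ref{s4} we show that they give rise to blocks. Theorem \ref{t1} is proved in Section \ref{s5}, and Theorems \ref{t2} and \ref{t3} in Section \ref{s6}.

\section{Preliminaries}\label{s2}

\subsection{Notation and terminology}

Let $X$ be a connected reductive group with Borel subgroup $B$ and maximal torus $T\le B$. We use Bourbaki's notation $\a_i,\om_i,e_i$ for simple roots, fundamental weights and coordinates, with $B_1=A_1$, $D_2=A_1A_1$ and $D_3=A_3$. Modules may be modules for a central cover of $X$, and $L(\mu)$ is the irreducible module of highest weight $\mu$.

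The \emph{height} of a weight is $\hgt\mu=\langle\mu,\rho^\vee\rangle$, where $2\rho^\vee$ is the sum of the positive coroots. Thus simple roots have height $1$ and central characters have height $0$. For a module $A$, let $A^T$ be its zero weight space and $A^{\tp}$ the sum of its weight spaces of greatest height.

Let $E$ be a non-degenerate subspace of $W$, and let $Cl(E)$ be $\SO(E)$ or $\Sp(E)$ according to the type of $G$. A \emph{spin module for $E$} is the spin module, or a half-spin module, for $Cl(E)$. It is one-dimensional if $E=0$, or if $E$ is orthogonal of dimension at most $2$. We regard it as a projective representation of $Cl(E)$. In a symplectic space, \emph{singular} means isotropic.

If $X\le G$, then from now on $E$ denotes the sum of the weight spaces of height zero in $W$. The centralizer in $G$ of the cocharacter $2\rho^\vee$ is the product of $Cl(E)$ and some general linear groups. From the weights of $V$ we see that
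\begin{equation}\label{e:top}
V^{\tp}\text{ is a spin module for $E$, unless $G=D_n$ and $E=0$,}
\end{equation}
and that the general linear factors then act on $V^{\tp}$ by scalars.

\subsection{Weights and multiplicities}

If $\a$ is a positive root and $\langle\mu,\a^\vee\rangle\neq0$ in $K$, then $\mu-\a$ is a weight of $L(\mu)$. We use this without comment. Dimensions of small irreducible modules are taken from \cite{Lu}.

\begin{lem}[\cite{Sm}]\label{l:smith}
Let $\tau$ be a dominant real cocharacter. The sum of the weight spaces of $L(\mu)$ on which $\tau$ is maximal is the irreducible module of highest weight $\mu$ for the Levi subgroup defined by $\tau$.
\end{lem}

\begin{lem}[{\cite[1.35]{Te}}]\label{l:mult}
Let $X=A_2$, $B_2$ or $G_2$, and let $\mu=a\om_1+b\om_2$ be $p$-restricted with $ab\ne0$. Then $\mu-\a_1-\a_2$ has multiplicity $2$ in $L(\mu)$, unless $p$ divides $a+b+1$, $2a+b+2$ or $a+3b+3$, respectively.
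\end{lem}

\subsection{Tensor products and flat characters}

\begin{lem}[\cite{St}, {\cite[1.6]{Se}}]\label{l:tens}
Let $X$ be simple.
\begin{itemize}
\item[(i)] A tensor product of $p$-restricted irreducible modules, twisted by distinct powers of $p$, is irreducible.
\item[(ii)] If $X$ is simply laced, a tensor product of two nontrivial $p$-restricted irreducible modules is reducible.
\item[(iii)] If $(X,p)=(B_2,2)$, then $L(\om_1)\otimes L(\om_2)$ is irreducible.
\end{itemize}
\end{lem}

By a \emph{character} we mean a non-empty sum of formal characters $\ch L(\mu)$. We also allow twists by negative powers of $p$, obtained by rescaling all weights. We call a character \emph{flat} if the highest weights of its composition factors all have the same height. This is unaffected by twisting.

Since $L(\mu+\mu')$ is a composition factor of $L(\mu)\otimes L(\mu')$, and all others have smaller height, we have the following properties.
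\begin{itemize}
\item[(F1)] Summands and factors of a flat character are flat.
\item[(F2)] A flat product of irreducible characters is irreducible.
\item[(F3)] A character is flat if and only if its dimension is $\sum\dim L(\mu)$, where $\mu$ runs over its weights of greatest height, with multiplicity.
\end{itemize}

Suppose $X$ preserves a non-degenerate form on $M$, which is symmetric if $p\ne2$ and alternating if $p=2$. Set
\[
\sigma(M)=\prod_{\pm\chi}(e^{\chi/2}+e^{-\chi/2}),
\]
where the product is over the pairs of non-zero weights of $M$, with multiplicity. Up to a constant factor, and a twist if $p=2$, this is the character of the sum of the spin modules for $M$. Hence $\sigma(M)$ is a character. Clearly $\sigma(M\perp M')=\sigma(M)\sigma(M')$.

\subsection{Connected subgroups}

We need one consequence of Seitz's theorem, read off from \cite[Theorem 1, Table 1]{Se}. The corrections in \cite{CT,BT} involve no half-spin module.

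\begin{prop}\label{p:seitz}
Let $\dim M\ge10$ be even, and let $Y$ be a proper closed connected subgroup of $\SO(M)$ that is irreducible on a half-spin module. Then either $Y$ has a zero weight on $M$, or $\dim M=16$ and $Y=B_4$ acts on $M$ as on its spin module.
\end{prop}

\subsection{Clifford theory}

Let $H\le G$ be closed with $X=H^0$ reductive, and set $R=N_H(B)\cap N_H(T)$. Then $H=XR$ and $R\cap X=T$. Moreover, $R$ centralizes $2\rho^\vee$, so it preserves heights and acts on $E$ as a subgroup of $Cl(E)$.

\begin{lem}\label{l:cliff}
The module $V|_H$ is irreducible if and only if $\ch V|_X$ is flat and $R$ is irreducible on $V^{\tp}$.
\end{lem}

\begin{proof}
Suppose $V|_H$ is irreducible. The composition factors of $V|_X$ are $R$-conjugate, so $\ch V|_X$ is flat. An $R$-submodule $A$ of $V^{\tp}$ is $B$-stable, so the $X$-submodule it generates meets $V^{\tp}$ in $A$. This submodule is $H$-stable, so $A=0$ or $A=V^{\tp}$.

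Conversely, assume both conditions and let $A\ne0$ be an $H$-submodule of $V$. By flatness $A$ meets $V^{\tp}$, so it contains $V^{\tp}$. By flatness again, $V/A=0$.
\end{proof}

\begin{lem}\label{l:par}
Suppose a subgroup of $Cl(E')$ is irreducible on a spin module for $E'$ and stabilizes a totally singular subspace $A\ne0$. Then $E'$ is orthogonal and $(\dim E',\dim A)=(2,1)$ or $(4,2)$.
\end{lem}

\begin{proof}
In all other cases the unipotent radical of the stabilizer of $A$ acts nontrivially on the spin module. Its fixed space is then a proper non-zero submodule.
\end{proof}

\section{Flat spin characters}\label{s3}

\subsection{The main result}

In this section $M=L(\l)$ is a self-dual irreducible module of dimension greater than $1$, with a form as above, and $\sigma(M)$ is flat. The central torus of $X$ acts trivially on $M$, so we may assume that $X$ is semisimple.

\begin{thm}\label{t:flat}
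Let $Z$ be the product of the simple factors of $X$ that act nontrivially on $M$. Then $\l=q\mu$ for a power $q$ of $p$, and up to graph automorphisms one of the following holds:
\begin{itemize}
\item[(a)] $Z$ is simple and $\mu$ is a dominant root;
\item[(b)] $Z=B_l$ with $l\ge1$, $\mu$ is twice the dominant short root, and $p\ne2,3$;
\item[(c)] $Z=D_l$ with $l\ge2$, and either $\mu=e_1$, or $p\neq2$ and $\mu=2e_1$.
\end{itemize}
\end{thm}

We call $q$ the \emph{twist} of $M$.

\subsection{The Borel reduction}

\begin{lem}\label{l:dir}
Let $\chi$ be a non-zero weight of $M$ that is not a multiple of a root. Then $\chi$ is conjugate under the Weyl group to a multiple of one of the following weights of a normal subgroup of $X$, up to graph automorphisms:
\[
e_1\ \ (D_l,\ l\ge2),\qquad \om_1\ \ (A_2),\qquad \om_1+2\om_2\ \ (B_2),\qquad \om_1+\om_2\ \ (G_2),\qquad \om_3\ \ (B_3).
\]
\end{lem}

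\begin{proof}
Let $C$ be the open dominant chamber of real cocharacters. We first show that a weight $\psi$ of $M$ taking both signs on $C$ has height zero. If not, we may assume $\hgt\psi>0$. Choose $\tau\in C$ with $\psi(\tau)<0$, such that no non-zero weight of $M$ vanishes at $\tau$. The weight $\frac12\sum_{\psi'(\tau)>0}\psi'$ maximizes $\tau$ on $\sigma(M)$, so it is the highest weight of a composition factor. It involves $-\psi$, so its height is not maximal. This contradicts flatness.

The hyperplane $\chi^\perp$ is not a root hyperplane, so after conjugation it meets $C$. Then $\chi=\sum c_i\a_i$ with $c_a>0>c_b$ for some $a,b$, and $\hgt\chi=0$. For $j\ne a,b$, the weight $s_j\chi$ has the same coefficients at $a$ and $b$, so it also has height zero. Hence $(\chi,\a_j)=0$.

Suppose that a third coefficient is non-zero. Replacing $\chi$ by $-\chi$ if necessary, we may assume it is positive. The same argument then gives $(\chi,\a_a)=0$, so $\chi$ is a multiple of $\om_b$. This is impossible, since the coefficients of $\om_b$ are non-negative.

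Thus $\chi$ is a multiple of $\a_a-\a_b$, and this vector is orthogonal to all other simple roots. So either $\{a,b\}$ is a union of components of the Dynkin diagram, or $a$ and $b$ are end nodes with a common neighbour $j$ and $(\a_a,\a_j)=(\a_b,\a_j)$. The first case gives $D_2$, $A_2$, $B_2$ and $G_2$. The second gives $D_l$ with $l\ge3$, and $B_3$. In each case $\a_a-\a_b$ is conjugate to a multiple of the stated weight.
\end{proof}

\begin{lem}\label{l:line}
Let $\a$ be a root and suppose $c\a$ is a weight of $M$, with $c>0$. Then this weight has multiplicity one, and $c=2^aq$, where $q$ is a power of $p$, $a\ge0$, and $2^{a+1}\le p$ if $p>0$.
\end{lem}

\begin{proof}
We may assume that $\a$ is simple. Let $c_1\a,\dots,c_s\a$ be the weights of $M$ with $c_i>0$, listed with multiplicity. Let $\tau$ be a generic point on the wall $\a^\perp$ of $C$. The part of $\sigma(M)$ on which $\tau$ is maximal is
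\[
e^\kappa\prod_i(x^{c_i}+x^{-c_i}),\qquad x=e^{\a/2},
\]
for some $\kappa$ orthogonal to $\a$. By Lemma \ref{l:smith}, this is a sum of irreducible characters of a Levi subgroup of semisimple rank one, whose highest weights are highest weights of composition factors of $\sigma(M)$. These weights lie on the line $\kappa+\mathbb R\a$ and have equal height, so they coincide. The leading coefficient is $1$, so the product is an irreducible character of $A_1$. Therefore
\[
\prod_i(x^{c_i}+x^{-c_i})=\prod_q\frac{x^{n_qq}-x^{-n_qq}}{x^q-x^{-q}},
\]
where $q$ runs over powers of $p$, and $n_q\le p$ if $p>0$.

Comparing dimensions gives $n_q=2^{k_q}$. The factor indexed by $q$ is then the product of $x^{2^aq}+x^{-2^aq}$ over $0\le a<k_q$. The binomials $x^c+x^{-c}$ with $c>0$ are multiplicatively independent, so the $c_i$ are precisely these numbers $2^aq$. They are distinct, since $a=0$ when $p=2$.
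\end{proof}

\subsection{Proof of Theorem \ref{t:flat}}

Suppose first that $Z$ is not simple. By Lemma \ref{l:dir}, $Z=A_1A_1$ and $M=L(c)\otimes L(c)$, and the only possible weights of $L(c)$ are $\pm c$ and $0$. Thus $L(c)$ is a twist of $L(1)$ or $L(2)$, and (c) holds. From now on $Z$ is simple.

\medskip
\noindent\emph{Case 1: $\l$ is a multiple of a dominant root $\theta$.}
By Lemma \ref{l:line}, after twisting we have $\l=2^a\theta$. If $a=0$ then (a) holds, so assume $a\geq1$. Then $p=0$ or $p>2^{a+1}$, so $(2^a-1)\theta$ is a weight, and Lemma \ref{l:line} forces $a=1$. In particular $p\ne2,3$. Suppose (b) does not hold.

If $Z$ has rank at least $3$, take a simple root $\a$ with $(\theta,\a)>0$. The weight $2\theta-\a$ has squared length $3(\theta,\theta)$, except that it is $3e_1+e_2$ if $\theta$ is long in $C_l$. It is therefore not a rational multiple of a root, nor conjugate to a multiple of a weight listed in Lemma \ref{l:dir}. This is a contradiction.

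In rank two there are four possibilities.
\begin{itemize}
\item $Z=G_2$ and $\theta$ is long. Then $\l-\a_2=3\om_1$ is a weight, contrary to Lemma \ref{l:line}.
\item $Z=G_2$ and $\theta$ is short. Then $M$ differs from $S^2(L(\om_1))$ only by trivial composition factors, so $\theta$ has multiplicity $2$. This contradicts Lemma \ref{l:line}.
\item $Z=B_2$ and $\theta$ is long. Then $M=S^4(L(\om_2))$, and again $\theta$ has multiplicity $2$.
\item $Z=A_2$. By Lemmas \ref{l:mult} and \ref{l:line} we have $p=5$, so $\dim M=19$ and $\sigma(M)$ has dimension $2^9$. Its weights of greatest height are $6\om_1+3\om_2$ and $3\om_1+6\om_2$. The corresponding Weyl modules have dimension $154$, contradicting (F3).
\end{itemize}

\noindent\emph{Case 2: $\l$ is $c$ times a weight listed in Lemma \ref{l:dir}.}
After twisting, $c$ is a positive integer that is non-zero in $K$. The case $Z=A_2$ does not occur, since $M$ is self-dual.

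If $Z=D_l$, then $(c-1)e_1+e_2$ is a weight. By Lemma \ref{l:dir} we have $c\le2$, so (c) holds.

If $Z=B_3$, then $\l-\a_3=\frac12(c,c,c-2)$ is a weight, so again $c\le2$. If $c=2$, then $p\ne2$ and $M=\Lambda^3(L(\om_1))$, in which $e_1$ has multiplicity $2$. If $c=1$, then $\sigma(M)$ has dimension $16$ and its weights of greatest height are $\om_1$ and $\om_3$. This contradicts (F3), as $7+8<16$.

If $Z=B_2$, then $\l=(2c,c)$ in the coordinates $e_i$, and $(2c-1,c+1)$ is a weight. So $c\le2$ by Lemma \ref{l:dir}. If $c=2$, then $p\ne2$ and $(4,1)$ is a weight, which that lemma excludes. Let $c=1$. If $p=2$, then $M=L(\om_1)\otimes L(\om_2)^{(2)}$ and $e_1$ has multiplicity $2$. If $p=3$, then $2e_1$ is a weight. Otherwise $e_1+e_2$ has multiplicity $2$ by Lemma \ref{l:mult}. Each of these contradicts Lemma \ref{l:line}.

Finally, let $Z=G_2$. Then $(c-2)\om_1+(c+1)\om_2$ and $(c+3)\om_1+(c-2)\om_2$ are weights, so $c\le2$ by Lemma \ref{l:dir}. If $c=2$, they are $3\om_2$ and $5\om_1$, and Lemma \ref{l:line} requires both $p=3$ and $p=5$. So $c=1$. Since $\l-\a_1-\a_2=2\om_1$, Lemmas \ref{l:mult} and \ref{l:line} give $p=7$, and $\dim M=38$. The dominant weights of $M$ are $\l$, $2\om_1$, $\om_2$, $\om_1$ and $0$. The zero weight has multiplicity at most $4$, its multiplicity in the Weyl module. Lemma \ref{l:line} now gives $\dim M\le12+18+4<38$, a final contradiction. \qed

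\section{The action of $H^0$ on $W$}\label{s4}

\subsection{The main result}

Throughout this section, Hypothesis \ref{hyp} holds and $V|_H$ is irreducible. The unipotent radical of $X$ has a non-zero fixed space on $V$, which is $H$-stable, so $X$ is reductive. We call a submodule $M$ of $W$ a block if it forms a block with the image of $X$ in $\Isom(M)$.

\begin{prop}\label{p:blocks}
We have $W=W_0\perp M_1\perp\dots\perp M_s$, where $X$ is trivial on $W_0$ and the $M_i$ are pairwise non-isomorphic blocks. Moreover:
\begin{itemize}
\item[(i)] If a simply laced simple factor of $X$ acts nontrivially on two blocks, then their twists are different.
\item[(ii)] If some block has type {\rm III}, then $G=D_n$. Either $W$ is this block, or $p\ne2$ and $W$ is the sum of two $R$-conjugate blocks acted on by different simple factors.
\item[(iii)] If $p=2$, there is no block $A_2$ when $G=C_n$, and at most one when $G=D_n$.
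\item[(iv)] The product of the groups $\SO(M_i)$, taken over the blocks of type $\SO_2$, is a direct factor of $X$.
\end{itemize}
\end{prop}

\subsection{Preliminaries}

By Lemma \ref{l:par}, $H$ stabilizes no non-zero totally singular subspace of $W$. A degenerate irreducible $H$-submodule would therefore be a non-singular line with $p=2$, which H1 excludes. Hence $W$ is completely reducible for $H$, and so for $X$.

\begin{lem}\label{l:half}
Either $\sigma(W)$ is flat, or $G=D_n$, $W^T=0$ and $W=W_1\perp W_2$ for non-zero submodules $W_i$ with $\sigma(W_i)$ flat.
\end{lem}

\begin{proof}
If $G\ne D_n$ or $W^T\ne0$, then $\ch V$ is a multiple of a twist of $\sigma(W)$, and Lemma \ref{l:cliff} applies. Otherwise H2 gives $W=W_1\perp W_2$ with both summands of even dimension. With a suitable labelling of their half-spin modules,
\[
V=(S_1^+\otimes S_2^+)\oplus(S_1^-\otimes S_2^-).
\]
By (F1), each $S_i^\pm$ is flat. If $h_i^\pm$ denotes the greatest height of its weights, then $h_1^++h_2^+=h_1^-+h_2^-$. It suffices to show that $h_1^+=h_1^-$.

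Suppose not. Then also $h_2^+\ne h_2^-$, and since $n\ge5$ we may assume $\dim W_1\ge6$. In fact $\dim W_1\ge8$, because the half-spin modules for a $6$-space are dual to each other. There is no weight of height zero in $W_1$, since changing its sign would give $h_1^+=h_1^-$. In particular, the image $Y$ of $X$ in $\SO(W_1)$ is a proper subgroup. Also $\sigma(W_1)$ has a unique weight of greatest height, of multiplicity one. The half-spin module $S$ containing it is flat, and hence irreducible.

Let $S'$ be the other half-spin module for $W_1$. The composition factors of $V|_X$ all have the same dimension. By (F2), the composition factors of $S'$ therefore have a common dimension $d$. As $Y$ has a nontrivial derived group, $d>1$.

If $\dim W_1\ge10$, then $Y=B_4$ by Proposition \ref{p:seitz}. Here $\ch S'$ is the sum of the Weyl characters of highest weights $2\om_1$ and $\om_3$, of dimensions $44$ and $84$. So $d$ divides $4$, which is impossible for $B_4$.

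If $\dim W_1=8$, then $Y$ acts irreducibly on the $8$-dimensional orthogonal module $S$. So its image lies in one of the subgroups $A_2$, $\mathrm{Spin}_7$ or $\Sp_2\otimes\Sp_4$ of $\SO(S)$. In the first case $W_1$ is the adjoint module and has a zero weight. In the other two cases, one of $W_1$ and $S'$ has a character that splits as $1+7$ or $3+5$. Such a character has a zero weight, so it is that of $S'$. Then $d=1$, a contradiction.
\end{proof}

\begin{lem}\label{l:once}
Let $W'$ be a non-degenerate submodule of $W$ with $\sigma(W')$ flat. Every irreducible submodule $M$ of $W'$ with $\dim M>1$ is non-degenerate and has multiplicity one in $W'$, and $\sigma(M)$ is flat.
\end{lem}

\begin{proof}
If $M$ is degenerate or occurs twice, then $W'$ has a totally singular submodule $A\cong M$, and $\sigma(W')=\sigma(A\oplus A^*)\sigma(A^\perp/A)$. Up to a constant and a central character, $\sigma(A\oplus A^*)$ is the character of the exterior algebra of $A$. This has composition factors $K$ and $A$, so it is not flat. This contradicts (F1). The last assertion also follows from (F1).
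\end{proof}

Thus $W$ is an orthogonal sum of a trivial module $W_0$, some blocks of type $\SO_2$, and some modules to which Theorem \ref{t:flat} applies.

\subsection{Zero weight spaces}

Let $M$ be a summand of the last kind, and put $m=\dim M^T$. If $m>0$, then $\sigma(W)$ is flat by Lemma \ref{l:half}, so $R$ permutes these summands by Lemma \ref{l:once}. Let $R_M$ be the stabilizer of $M$ in $R$. By Schur's lemma, $R_M$ acts on $M^T$ through the group generated by $-1$ and the graph automorphisms that preserve $M$.

\begin{lem}\label{l:zero}
Suppose $R_M$ stabilizes a singular line in $M^T$. Then $G=D_n$ and $m=2$, and $E$ is either $M^T$ or the sum of $M^T$ and one other $R$-conjugate of $M^T$.
\end{lem}

\begin{proof}
Let $a$ be the number of $R$-conjugates of $M$. The conjugates of the line span an $R$-stable totally singular $a$-space in $E$. Also $\dim E\ge am\ge2a$. Now apply \eqref{e:top} and Lemmas \ref{l:cliff} and \ref{l:par}.
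\end{proof}

\begin{lem}\label{l:table}
The module $M$ is a block. Conversely, $\sigma(M')$ is flat for every block $M'$, with highest weights as in Table \ref{tab}.
\end{lem}

\begin{proof}
We first claim that $m\le2$. Suppose $m\ge3$. If $M$ is the adjoint module for $D_4$, the graph automorphisms fix a $2$-space in $M^T$. In every other case $R_M$ acts on $M^T$ through $\langle-1,t\rangle$ with $t^2=1$, and $t$ has an eigenspace of dimension at least $2$. Every $2$-space contains a singular line, so this contradicts Lemma \ref{l:zero}.

In cases (a) and (b) of Theorem \ref{t:flat}, all weights of $M$ are multiples of roots. So $\sigma(M)$ has a unique weight of greatest height, and it is flat exactly when it is irreducible. This depends only on the image of $X$, so we may ignore exceptional isogenies.

In case (a), the non-zero weights of $L(\mu)$ are roots, and $m$ is determined by the well known dimensions in \cite{Lu}. Apart from natural modules, the condition $m\le2$ leaves the following:
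\begin{itemize}
\item the adjoint modules for $A_2$, $B_2$ and $G_2$;
\item the modules with short root highest weight for $G_2$, $C_3$ and $F_4$;
\item for $p=2$, the last three rows of Table \ref{tab}.
\end{itemize}
In case (b), $m=l-1$ if $p$ divides $2l+1$, and $m=l$ otherwise. So $l\le2$ or $(l,p)=(3,7)$. In case (c) with $\mu=2e_1$, we have $m=l-2$ if $p$ divides $l$, and $m=l-1$ otherwise. So $l\le3$.

We now test these candidates using (F3). Natural modules pass. For the rows of Table \ref{tab}, a direct calculation shows that the weights of greatest height in $\sigma(M)$ are the stated weights $\nu$. The dimension of $\sigma(M)$ is the sum of the dimensions of the corresponding Weyl modules. Thus $\sigma(M)$ is flat exactly when these Weyl modules are irreducible.

By \cite{Lu}, this gives the stated conditions on $p$. For example, $L(\om_1+3\om_2)$ for $B_2$ has dimension $52$ if $p=5$, dimension $44$ if $p=7$, and dimension $64$ if $p=0$ or $p>7$. For the last three rows it is enough to note that the Steinberg module in characteristic $2$ has dimension $2^{|\Phi^+|}$, and that for $C_4$ it is $L(\nu)\otimes L(\om_4)$.

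Three candidates remain.

For $G_2$ on a module of dimension $6$ or $7$, the character $\sigma(M)$ has dimension $8$ and highest weight $\om_1$. So it is not flat.

For $B_3$ with $p=7$, the character $\sigma(M)$ has dimension $2^{12}$, as does the Weyl module with its highest weight $\om_1+\om_2+3\om_3$. This Weyl module is reducible, by Lemma \ref{l:smith} applied to the Levi subgroup of type $B_2$.

Finally, let $Z=D_3$ and $\mu=2e_1$. If $p=3$, then $\sigma(M)$ has dimension $512$, and its two weights of greatest height are $3e_1+2e_2\pm e_3$. By Lemma \ref{l:tens}(i), the corresponding irreducible modules have dimension at most $20\cdot4$, so $\sigma(M)$ is not flat. If $p\ne3$, then $m=2$ and the graph automorphism acts trivially on $M^T$. Lemma \ref{l:zero} then shows that $T$ is trivial on $E$. But $2e_3$ has height zero, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{p:blocks}}

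By Lemma \ref{l:table}, $W$ is the sum of $W_0$ and some blocks. If $G=D_n$, there is no block $\Sp_{2l}$, since $X$ preserves a quadratic form. In that case every block meets $E$ nontrivially.

(i) Let $Z$ be a simply laced simple factor that acts nontrivially on blocks $M$ and $M'$. On restriction to $Z$, each highest weight of $\sigma(M)$ is the twist of $M$ times a $p$-restricted weight, and at least one of them is non-zero. The same holds for $M'$. By Lemma \ref{l:tens}(ii), it suffices to find composition factors of $\sigma(M)$ and $\sigma(M')$, both nontrivial on $Z$, whose product is irreducible.

If $\sigma(W)$ is flat, any choice will do, by (F1) and (F2). Otherwise $W^T=0$, all blocks have type $\SO_{2l}$, and $\ch V$ is a sum of products of their half-spin characters, subject to one parity condition. If $s\ge3$, any choice of half-spin characters for $M$ and $M'$ occurs. If $s=2$, then $Z=D_l$ with $l\ge3$, because $n\ge5$. All the half-spin characters are then nontrivial on $Z$. This proves (i).

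Together with Lemma \ref{l:once}, this shows that the irreducible blocks are pairwise non-isomorphic.

(ii) Let $M$ have type III. Then $R_M$ acts on $M^T$ by scalars. This is clear if there is no graph automorphism. For $A_3$ and $D_4$ with $p=2$, the space $M^T$ is the quotient of the simply connected Cartan subalgebra by the centre of the Lie algebra. The centre contains $h_i+h_j$ for any two end nodes $i,j$, so graph automorphisms act trivially on $M^T$.

By Lemma \ref{l:zero}, $G=D_n$, and $W$ is $M$ or the sum of $M$ and a conjugate block. Suppose the latter holds. Different simple factors act on the two blocks, since these are non-isomorphic and the highest weight of $M$ is invariant under graph automorphisms. If $p=2$, then $R_M$ is trivial on $E$ and has index $2$ in $R$. So $R$ is reducible on the $2$-dimensional space $V^{\tp}$, which contradicts Lemma \ref{l:cliff}.

(iii) Let $p=2$. In a block $A_2$, the graph automorphism fixes a unique line $\langle h_1+h_2\rangle$ of $M^T$. So $G=D_n$ by Lemma \ref{l:zero}, and the line is non-singular. Suppose there are $a\ge2$ such blocks. The singular vectors in the span of their lines form an $R$-stable totally singular space of dimension $a-1$. Since $\dim E\ge2a$, this contradicts Lemma \ref{l:par}.

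(iv) Let $\pm\chi_1,\dots,\pm\chi_r$ be the weights on the blocks $\SO_2$. Fix an $R$-invariant inner product on the real span of the central characters. As $R$ is transitive on the weights of $V^{\tp}$, their central parts all have the same length. Up to a common factor, these central parts are the sums $\sum\epsilon_i\chi_i$ with $\epsilon_i=\pm1$.

All choices of signs occur, unless $G=D_n$ and $r=n\ge5$, in which case those of one parity occur. In both cases the functions $1$ and $\epsilon_i\epsilon_j$ $(i<j)$ are linearly independent on the set of choices. Hence the $\chi_i$ are pairwise orthogonal, and so linearly independent. The central torus of $X$ is trivial on all other blocks, and (iv) follows. \qed

\section{Proof of Theorem \ref{t1}}\label{s5}

\subsection{Planes and orientations}

Suppose that $W$ is the sum of a trivial module $W_0$ and pairwise non-isomorphic blocks. The intersection of a block $M$ with $E$ is as follows.
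\begin{itemize}
\item For type I, it is a line if $p\ne2$ and zero if $p=2$.
\item For $\SO_{2l}$, it is a plane with non-zero weights $\pm\chi$.
\item For the $9$-dimensional block, it is the sum of such a plane and the line $M^T$.
\item For $A_2$ and for type III, it is the plane $M^T$.
\end{itemize}
Thus $E=E_0\perp P_1\perp\dots\perp P_k$, where the $P_i$ are these planes and $E_0$ is the sum of $W_0$ and the lines.

An \emph{orientation} of a plane is a choice of one of its two singular lines. If $G=C_n$, we use its two weight lines. An orientation of a set of planes is an orientation of each of them. The orientations of a non-empty set of planes fall into two \emph{parity classes}: two orientations lie in the same class if they differ on an even number of planes.

By \eqref{e:top}, the decomposition of $V^{\tp}$ under the torus $\prod\SO(P_i)$ is
\begin{equation}\label{e:or}
V^{\tp}=\bigoplus_oV_o,
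\end{equation}
where $o$ runs over orientations of $P_1,\dots,P_k$ and each $V_o$ is a spin module for $E_0$. Every orientation occurs, unless $G=D_n$ and $E_0=0$. In that case exactly one parity class occurs. The group $R$ permutes the planes and the spaces $V_o$.

\subsection{Necessity}

Assume that Hypothesis \ref{hyp} holds and $V|_H$ is irreducible. By Lemma \ref{l:cliff}, $R$ is transitive on the orientations that occur in \eqref{e:or}.

Join two blocks if some simple factor of $X$ acts nontrivially on both, and call the resulting connected classes \emph{components}. Each block $\SO_2$ is a component by itself. By Proposition \ref{p:blocks}(iv),
\[
W=W_0\perp\bigoplus_CW_C,\qquad X=\prod_CX_C,
\]
where $C$ runs over the components and $X_C\le\Isom(W_C)$. Let $k_C$ be the number of planes in $C$, and let $O_C$ be the set of their $2^{k_C}$ orientations. Let $N_C$ be the group of isometries of $W_C$ that normalize $X_C$, $B\cap X_C$ and $T\cap X_C$.

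\begin{lem}\label{l:comp}
Either $N_C$ is transitive on $O_C$ for every $C$, or $G=D_n$, $E_0=0$ and one of the following holds:
\begin{itemize}
\item[(a)] $W=W_C$, and $N_C$ is intransitive on $O_C$ but transitive on a parity class.
\item[(b)] $W=W_C\perp W_{C'}$ for isometric components $C$ and $C'$, and the orbits of $N_C$ on $O_C$ are the two parity classes. Every orientation occurring in \eqref{e:or} has opposite parities on $C$ and $C'$.
\end{itemize}
\end{lem}

\begin{proof}
To an orientation $o$, attach the multiset that records, for each component $C$, its isometry class and the $N_C$-orbit of $o|_C$. This multiset is invariant under $R$, so it is the same for all orientations that occur. Hence, if two occurring orientations agree outside $C$, their restrictions to $C$ lie in the same $N_C$-orbit.

Suppose some $N_C$ is intransitive. It follows that $G=D_n$ and $E_0=0$, so every component contains a plane. If $W=W_C$, then (a) holds. Otherwise the orbits of $N_C$ are the two parity classes.

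Let $C'$ be any other component. Changing the parity on both $C$ and $C'$ must preserve the multiset. So $C'$ is isometric to $C$, and every occurring orientation has opposite parities on $C$ and $C'$. If there were a third component, we could change the parity on $C'$ without changing it on $C$. So there is none, and (b) holds.
\end{proof}

\begin{lem}\label{l:basic}
If $N_C$ is transitive on $O_C$, then $(X_C,W_C)$ is basic. Otherwise it is exceptional.
\end{lem}

\begin{proof}
A block $\SO_2$ is basic and its normalizer is transitive, so assume $X_C$ is semisimple. Both $T$ and the centralizer of $X_C$ in $\Isom(W_C)$ fix every orientation. So $N_C$ acts on $O_C$ through a group $A$ of diagram automorphisms of $X_C$ that preserve the module $W_C$. Write $k=k_C$. By Lemma \ref{l:comp}, $|A|$ is divisible by $2^k$ in the transitive case, and by $2^{k-1}$ otherwise.

Suppose $X_C$ is simple. Then $|A|$ divides $6$, so $k\le2$. By Proposition \ref{p:blocks}(ii), a block of type III forms a component by itself. It is then of type (E1), and $N_C$ is intransitive because it acts on $M^T$ by scalars. Otherwise the blocks of $C$ all have type I or all have type II.

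If they have type I, then $k=0$, and (B1) or (B2) holds by Proposition \ref{p:blocks}(i). If they have type II and $k=1$, then (B4) or (B5) holds, and $N_C$ is transitive.

If $k=2$, then $N_C$ is intransitive and some element of $A$ reverses both planes. The two blocks have different twists, so this element preserves each of them. A nontrivial graph automorphism of $D_4$ preserves at most one of its three $8$-dimensional restricted modules. So in every case the two blocks are twists of the same module. By Proposition \ref{p:blocks}(iii), (E2) holds.

Now suppose $X_C$ is not simple. Its simple factors then have type $A_1$. They form the vertices of a connected graph whose edges are the $k$ blocks on which two factors act. If there are $v$ vertices, then $2\le v\le k+1$. Edges at a common vertex have different twists, so an element of $A$ that fixes a vertex also fixes its neighbours. Hence $A$ acts freely on the vertices, and $|A|$ divides $v$.

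In the transitive case $2^k$ divides $v$, so $(k,v)=(1,2)$ and $A$ interchanges the two factors. By Proposition \ref{p:blocks}(i), this is (B3).

In the intransitive case $E_0=0$, so all blocks have type $\SO_4$. Since $2^{k-1}$ divides $v$, we have $(k,v)=(1,2)$, $(2,2)$ or $(3,4)$. The first possibility is a single block $\SO_4$, which is transitive. The last is impossible, because a tree with four vertices is not vertex-transitive. The remaining one is (E2) with $l=2$.
\end{proof}

When $E_0=0$, the two parity classes in $O_C$ correspond to the two half-spin modules for $W_C$. So the three alternatives in Lemma \ref{l:comp} give cases (i), (ii) and (iii) of Theorem \ref{t1}. The extra conditions for $p=2$ come from Proposition \ref{p:blocks}(ii) and (iii).

\subsection{Sufficiency}\label{ss:suff}

Let $X$ be as in (i), (ii) or (iii), and put $W_0=0$ in the last two cases. Each block has a flat character $\sigma$ by Lemma \ref{l:table}. By Lemma \ref{l:tens}(i) and (iii), any product of composition factors of these characters, one for each block, is irreducible. Hence $\sigma(W)$ is flat, and so is $\ch V|_X$.

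Choose a finite subgroup $F$ of $\Isom(W_0)$ as follows. If $p\ne2$, let $F$ be the group of sign changes with respect to an orthonormal basis. If $p=2$, let $F$ be the group of $\mathbb F_4$-points of the split form. Let $H$ consist of the elements of $N_G(X)$ that act on $W_0$ as elements of $F$. Then $H^0=X$, and Hypothesis \ref{hyp} holds. By Lemma \ref{l:cliff}, it remains to show that $R$ is irreducible on $V^{\tp}$. We do this in three steps.

\emph{Step 1: $R$ is transitive on the summands in \eqref{e:or}.}
In case (i), each plane can be reversed by an element of the corresponding group $N_C$. If $G$ is orthogonal, this element need not lie in $G$. If $E_0\ne0$, we correct it by a reflection in $F$ or by $-1$ on an odd-dimensional block. If $E_0=0$, the product of any two reversals lies in $G$, and this suffices.

In case (ii), there is only one summand for (E1). For (E2), the graph automorphism lies in $G$ and interchanges the two summands.

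In case (iii), we use the graph automorphisms of the two factors, if the type is (E2), and an isometry interchanging $W_1$ and $W_2$. The latter lies in $G$, as $\dim W_1$ is even.

\emph{Step 2: each $V_o$ is irreducible for the subgroup $R_0$ of $R$ that fixes every plane and every orientation.}
If $p\ne2$, then $R_0$ induces all even sign changes on an orthonormal basis of $E_0$. Their lifts span the even Clifford algebra of $E_0$, so they act irreducibly on $V_o$. If $p=2$, then $E_0=W_0$ and $R_0$ contains $F\cap Cl(W_0)$. This group is irreducible on $V_o$ by Steinberg's restriction theorem \cite{St}.

\emph{Step 3: the $V_o$ are pairwise non-isomorphic for the preimage of $R_0$ in the simply connected cover of $G$.}
Let $\pm\chi_1,\dots,\pm\chi_r$ be the weights of those planes on which $T$ acts nontrivially. The $\chi_i$ are linearly independent, except that a pair of type (E2) with $Y=D_l$ contributes $\chi$ and $q\chi$ with $q>1$. Therefore
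\begin{equation}\label{e:dist}
\text{the $2^r$ sums $\textstyle\sum\pm\chi_i$ are distinct.}
\end{equation}
So $T$ distinguishes orientations that differ on any of these planes.

Every other plane lies in a block $M$ of type $A_2$ or III. If $p\ne2$, the element acting as $-1$ on $M$ and trivially on $M^\perp$ lies in $R_0$. Its lift acts on $V_o$ by a scalar, whose sign changes with the orientation of that plane. If $p=2$, there is at most one such plane. Two occurring orientations can differ only on this plane only if $W_0\ne0$. They then afford the two different half-spin modules for $W_0$, which are non-isomorphic for $F\cap Cl(W_0)$.

These three steps show that $R$ is irreducible on $V^{\tp}$. This completes the proof of Theorem \ref{t1}. \qed

\section{Proof of Theorems \ref{t2} and \ref{t3}}\label{s6}

\begin{proof}[Proof of Theorem \ref{t2}]
We saw in Section \ref{ss:suff} that $\ch V|_X$ is flat. So $\Omega$ is the set of weights of $V^{\tp}$. With the notation of \eqref{e:dist}, it consists of the weights
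\[
\tfrac12\sum_{\hgt\chi>0}\chi+\tfrac12\sum_{i=1}^r\epsilon_i\chi_i,\qquad\epsilon_i=\pm1,
\]
where $\chi$ runs over the weights of $W$ with multiplicity. These weights are to be doubled if $G=C_n$. If $G=D_n$ and $W^T=0$, only one value of $\prod\epsilon_i$ occurs.

By \eqref{e:dist}, different choices of signs give different weights. So \eqref{e:top} shows that each $V_\nu$ is a spin module for $W^T$. Since $T$ is normal in $R$, the group $R$ is irreducible on $V^{\tp}$ if and only if it is transitive on $\Omega$ and the stabilizer of $\nu$ is irreducible on $V_\nu$. Now apply Lemma \ref{l:cliff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The group $\bar H=H/X(H\cap Z(G))$ embeds in the group of graph automorphisms of $X$. Suppose $V|_H$ is irreducible and $V|_X$ is reducible. Then $X$ is as in Theorem \ref{t1}, and $|\Omega|\dim V_\nu>1$.

Suppose $W$ has no non-zero weight of height zero. Then $|\Omega|=1$, so $\bar H$ has an irreducible projective representation of dimension greater than $1$ and is not cyclic. Thus $X=D_4$, and $W$ is the $26$-dimensional block. But then $\dim V_\nu=1$, a contradiction.

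Hence $X=D_l$ with $l\ge3$, and $W$ is $M\perp W_0$ or $M\perp M^{(q)}$. In both cases $|\Omega|=2$, since $X\ne G$. Triality does not preserve $W$, so $|\bar H|\le2$, and a graph automorphism in $\bar H$ interchanges the two elements of $\Omega$. By Theorem \ref{t2}, for these embeddings $H$ is irreducible on $V$ if and only if $|\bar H|=2$ and $\dim V_\nu=1$.

The last condition always holds for $M\perp M^{(q)}$. For $M\perp W_0$, it says that $W_0=0$ if $G$ is symplectic, and that $\dim W_0\le2$ if $G$ is orthogonal. These are the cases in the statement.
\end{proof}

\end{document}
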